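# A short proof of the mesoscopic central limit theorem for Wigner-type matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Riabov's central limit theorem for linear eigenvalue statistics of Wigner-type matrices. It covers $C_c^2$ test functions, all mesoscopic scales in the bulk, and both symmetry classes. The only estimates we quote are the standard local law for one resolvent and the classical moment bound for quadratic forms. The rest is the Schur complement formula and a maximum principle.

## 1. The result

Let $H=(h_{ab})$ be an $N\times N$ Hermitian matrix whose entries $h_{ab}$, $a\le b$, are independent and centred. Either $H$ is real ($\beta=1$), or $\mathbb E h_{ab}^2=0$ for $a\ne b$ ($\beta=2$). Put $s_{ab}=\mathbb E|h_{ab}|^2$ and $S=(s_{ab})$. We assume that
$$s_{ab}\ge c_0/N,\qquad \mathbb E|\sqrt N h_{ab}|^p\le C_p\quad(p\in\mathbb N),$$
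with positive constants independent of $N$.

Operations on vectors are entrywise, and $\langle \xi\rangle=N^{-1}\sum_k\xi_k$. For $\operatorname{Im}z>0$, the Dyson equation
$$-1/m(z)=z+Sm(z)\tag{1}$$
has a unique solution $m(z)\in\mathbb C^N$ with $\operatorname{Im}m_k>0$, and this solution is analytic [1, 2]. The density of states is $\rho(x)=\pi^{-1}\langle\operatorname{Im}m(x+i0)\rangle$.

**Theorem.** Fix $\varepsilon>0$, a real function $g\in C_c^2(\mathbb R)$, and an energy $E_0$ with $\rho(E_0)\ge\varepsilon$. Let $N^{-1+\varepsilon}\le\eta_0\le N^{-\varepsilon}$ and $f(x)=g((x-E_0)/\eta_0)$. Then
$$\operatorname{Tr}f(H)-\mathbb E\operatorname{Tr}f(H)\xrightarrow{d}\mathcal N(0,\sigma^2),\qquad 
\sigma^2=\frac1{2\beta\pi^2}\iint\frac{(g(x)-g(y))^2}{(x-y)^2}\,dx\,dy .$$
Moreover, $\mathbb E\operatorname{Tr}f(H)-N\int f\rho\to0$.

### Previous results

He and Knowles [7] proved the CLT on all mesoscopic scales for Wigner matrices, and Li and Xu [9] proved it for generalized Wigner matrices. Landon, Lopatto and Sosoe [8] treated Wigner-type matrices and smooth $g$, using Dyson Brownian motion to reach small scales.

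The CLT above is Theorem 2.2 of Riabov [10], who later treated edges and cusps [11]. Erdős and Lee [5] recently extended the bulk result to correlated matrices, using a multivariate cumulant expansion and separately proved multi-resolvent local laws.

### What is new

The contribution is the proof. The proofs in [5, 8, 10] share three substantial parts, and we replace each of them.

| Earlier proofs | This proof |
|---|---|
| A cumulant expansion inside a Helffer–Sjöstrand integral | The Schur formula on one horizontal segment, for both values of $\beta$ at once |
| A two-resolvent local law, based on spectral analysis of the stability operator $1-Sm(z)m(w)$ | A weak estimate with coefficients frozen at $E_0$, from a maximum principle (Lemmas 2 and 3) |
| Extraction of the singular part of a model-dependent variance kernel | The identity (7), which cancels $S$ before any such kernel appears |

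We use no result of [10]. In particular, its optimal two-point local law is neither needed nor reproved. Two of its assumptions are also unnecessary here: Hölder regularity of $S$ (which [5] does not assume either), and independence of the real and imaginary parts of the entries.

Several ideas are borrowed. Shcherbina [12] combined Poisson smoothing, the characteristic function and the removal of one row, for Wigner matrices on the global scale. Self-consistent equations for two resolvents, with the unstable direction fixed by the resolvent identity, appear in [4, 9, 10]. Much stronger estimates than Lemma 3 are in [6, 10]. Lemma 2 is Doeblin's argument for Markov chains. The bounds in Lemma 1 are known from [2], and we include a direct proof.

## 2. Preliminaries

Throughout, $N$ is large. Constants $c,C>0$ may depend on $c_0,(C_p),\varepsilon,E_0$ and $g$.

### 2.1 The Dyson equation

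Differentiating (1) gives $m'/m^2-Sm'=1$. Since $S$ is symmetric, it follows that
$$\big\langle m'\,(m^{-2}\xi-S\xi)\big\rangle=\langle\xi\rangle\qquad\text{for all }\xi\in\mathbb C^N.\tag{2}$$

**Lemma 1.** There is a constant $r>0$ such that $\operatorname{Im}m_k\ge c$ and $|m_k|+|m_k'|\le C$ for all $k$ on the half-disc $\{|z-E_0|<r,\ \operatorname{Im}z>0\}$.

*Proof.* First suppose that $|z-E_0|<1$ and that $q=\operatorname{Im}m(z)$ satisfies $\langle q\rangle\ge\varepsilon$. The imaginary part of (1) reads
$$q_k/|m_k|^2=\operatorname{Im}z+(Sq)_k\ge c_0\varepsilon .\tag{3}$$
Hence $|m_k|\le C$. Then (1) gives $|m_k|\ge c$, and (3) gives $q_k\ge c$.

The vector $\xi=m'/q$ satisfies
$$\xi_k=\theta_k(P\xi)_k+O(1),\qquad P_{ka}=\frac{s_{ka}q_a}{(Sq)_k},\qquad \theta_k=\frac{m_k^2(Sq)_k}{q_k}.$$
The matrix $P$ is stochastic, with entries comparable to $1/N$. By (3), $|\theta_k|\le1$. Also $|1-\theta_k|\ge c$, because $\arg\theta_k=2\arg m_k$ stays away from $0$ and $2\pi$.

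Let $M=\max_k|\xi_k|=|\xi_j|$ and $b=(P\xi)_j$. We may assume $M\ge1$. Since $M-C\le|b|\le M$,
$$\sum_aP_{ja}|\xi_a-b|^2\le M^2-|b|^2\le CM.$$
Thus $\langle|\xi-b|\rangle\le C\sqrt M$. It follows that $(P\xi)_k=b+O(\sqrt M)$ for every $k$, and $\xi_k=b+O(\sqrt M)$ for some $k$. For that $k$ we get $(1-\theta_k)b=O(\sqrt M)$. So $M\le C\sqrt M$, and $\max_k|m_k'|\le C_*$ for a constant $C_*$.

Now take $r=\min\{1,\varepsilon/(2C_*)\}$. Since $\pi\rho(E_0)>2\varepsilon$, the half-disc contains a point where $\langle \operatorname{Im}m\rangle>2\varepsilon$. Along a segment in the half-disc starting there, $\langle \operatorname{Im}m\rangle$ cannot fall to $\varepsilon$, because until then it changes by at most $2rC_*\le\varepsilon$. So the bounds hold on the whole half-disc. ∎

Thus $m$ is Lipschitz on the closed half-disc, and $\rho\ge c$ on $I=[E_0-r,E_0+r]$. Put $\mu=m(E_0+i0)$ and $v=\operatorname{Im}\mu$. By Lemma 1 and (3),
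$$c\le v_k\le|\mu_k|\le C,\qquad v=|\mu|^2Sv.\tag{4}$$

### 2.2 The two quoted estimates

For deterministic $B>0$, write $A\prec B$ or $A=O_\prec(B)$ if $\|A\|_{L^p}\le C_{p,\gamma}N^\gamma B$ for all $p\ge1$ and $\gamma>0$, uniformly in indices and spectral parameters. By the inequalities of Hölder and Minkowski, such bounds can be multiplied, summed and integrated. They are also preserved by conditional expectations and by maxima over $N$ indices.

Let $G(z)=(H-z)^{-1}$ and $\Delta_k=G_{kk}-m_k$.

**Local law** [1, Corollary 1.8]. *Let $I$ be an interval on which $\rho\ge c$, and fix $\gamma>0$. For $x\in I$, $N^{\gamma-1}\le y\le1$, $z=x+iy$, and deterministic $d\in\mathbb C^N$ with $\max_a|d_a|\le C$,*
$$G_{ab}(z)-\delta_{ab}m_a(z)\prec (Ny)^{-1/2},\qquad \langle d\,\Delta(z)\rangle\prec (Ny)^{-1}.\tag{5}$$

In [1] the variances are normalized by $s_{ab}\le1/N$, which is a rescaling. The bounds are stated there up to an arbitrarily small power of $N$, outside an event of probability smaller than any power of $N$. The moment form follows because $|G_{ab}|,|m_a|\le N$.

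**Quadratic forms** [3, Lemma B.26]. *If $\xi$ has independent centred entries of variance one, with uniformly bounded moments of every order, then for deterministic $A$ and $p\ge2$,*
$$\|\xi^*A\xi-\operatorname{Tr}A\|_{L^p}\le C_p'\|A\|_{\rm HS},\qquad \|A\|_{\rm HS}^2=\sum_{a,b}|A_{ab}|^2 .$$

### 2.3 Scales

Set
$$\ell=N^{-\varepsilon/5},\qquad\eta=\ell\eta_0,\qquad\Psi=(N\eta)^{-1/2},\qquad\text{so that}\qquad \Psi,\ \eta,\ \eta_0\le\ell^2.\tag{6}$$
Let $J$ be an interval of length $O(\eta_0)$ containing $E_0$ and $\operatorname{supp}f$. Put $\Gamma=J+i\eta$ and $\bar\Gamma=J-i\eta$. Estimates on $\bar\Gamma$ follow from those on $\Gamma$, since $G(\bar z)=G(z)^*$.

On $\Gamma$ we have $m=\mu+O(\eta_0)$. By (4), $\mu^{-2}v-Sv=-2i\bar\mu\,(Sv)^2$. Taking $\xi=v$ in (2) therefore gives
$$\big\langle m'(z)\,\bar\mu\,(Sv)^2\big\rangle=\tfrac i2\langle v\rangle+O(\eta_0),\qquad z\in\Gamma.\tag{7}$$

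### 2.4 Removing a row

Fix $k$, and let $h$ be the $k$th column of $H$. Let $H^{(k)}$ be the minor without row and column $k$. Let $G^{(k)}$ be its resolvent, padded with zeros in row and column $k$. Write $\mathbb E_k=\mathbb E[\,\cdot\mid H^{(k)}]$. The Schur complement formulas are
$$-\frac1{G_{kk}}=z-h_{kk}+h^*G^{(k)}h,\qquad G^{(k)}_{ab}=G_{ab}-\frac{G_{ak}G_{kb}}{G_{kk}},\tag{8}$$
$$G_{ak}=-G_{kk}(G^{(k)}h)_a,\qquad G_{ka}=-G_{kk}(h^*G^{(k)})_a\qquad(a\ne k).\tag{9}$$

On $\Gamma\cup\bar\Gamma$ we have $1/G_{kk}\prec1$. Indeed, (8) gives $1/G_{kk}\prec N$, and by (5), $|G_{kk}|\ge c$ outside an event of probability smaller than any power of $N$. Hence (5) and (8) give
$$G^{(k)}_{ab}\prec\delta_{ab}+\Psi,\qquad\|G^{(k)}\|_{\rm HS}\prec N\Psi.\tag{10}$$

Suppose a matrix $A$ depends only on $H^{(k)}$ and vanishes in row and column $k$. The quadratic form bound, applied conditionally, shows that
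$$\|A\|_{\rm HS}\prec NB\quad\Longrightarrow\quad h^*Ah-\sum_as_{ka}A_{aa}\prec B.\tag{11}$$
In particular, on $\Gamma\cup\bar\Gamma$ the variable
$$Z_k(z)=-h_{kk}+h^*G^{(k)}(z)h-\sum_as_{ka}G^{(k)}_{aa}(z)$$
satisfies $Z_k\prec\Psi$. Also $\mathbb E_kZ_k=0$ and $\overline{Z_k(z)}=Z_k(\bar z)$.

## 3. The covariance of one row

**Lemma 2 (maximum principle).** Let $\xi\in\mathbb C^N$ satisfy $|\langle\xi\rangle|\le R$ and $|\xi_k|\le|\mu_k|^2|(S\xi)_k|+R$ for all $k$. Then $\max_k|\xi_k|\le CR$.

*Proof.* Choose $k$ at which $M=\max_a|\xi_a|/v_a$ is attained. Since $s_{ka}\ge c_0/N$,
$$|(S\xi)_k|\le\sum_a\Big(s_{ka}-\frac{c_0}N\Big)|\xi_a|+c_0|\langle\xi\rangle|\le M\big((Sv)_k-c_0\langle v\rangle\big)+c_0R .$$
By (4), $Mv_k\le Mv_k-c_0|\mu_k|^2\langle v\rangle M+CR$. Hence $M\le CR$. ∎

**Lemma 3.** Let $z\in\Gamma$ and $w\in\Gamma\cup\bar\Gamma$. Let $D=\operatorname{diag}(d)$ be real and deterministic, with $\max_a|d_a|\le C$. Then
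$$\big(G(z)DG(w)\big)_{kk}=\kappa v_k+O_\prec(\ell^2/\eta),\qquad \kappa=\frac{2i}{z-w}\frac{\langle dv\rangle}{\langle v\rangle}\ \text{ if }w\in\bar\Gamma,\qquad\kappa=0\ \text{ if }w\in\Gamma .$$

*Proof.* Put $T=G(z)DG(w)$, $T^{(k)}=G^{(k)}(z)DG^{(k)}(w)$ and $u_k=T_{kk}$. By (5), $u_k\prec1+N\Psi^2\le 2/\eta$. We check the two hypotheses of Lemma 2 for $u-\kappa v$.

*The equation.* By (8), $G-G^{(k)}$ has rank one. So $T-T^{(k)}$ has rank at most two and norm at most $C\eta^{-2}$. Therefore
$$\sum_as_{ka}T^{(k)}_{aa}=(Su)_k+O(\Psi^2/\eta).\tag{12}$$
By (10), $\|T^{(k)}\|_{\rm HS}\le C\eta^{-1}\|G^{(k)}(z)\|_{\rm HS}\prec N\Psi/\eta$. Hence (9), (11) and (12) give
$$u_k=G_{kk}(z)G_{kk}(w)\big(d_k+h^*T^{(k)}h\big)=G_{kk}(z)G_{kk}(w)\big((Su)_k+O_\prec(1+\Psi/\eta)\big).$$
Let $\omega=\mu^2$ if $w\in\Gamma$, and $\omega=|\mu|^2$ if $w\in\bar\Gamma$. By (5) and (6), $G_{kk}(z)G_{kk}(w)=\omega_k+O_\prec(\ell^2)$, so
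$$u_k=\omega_k(Su)_k+O_\prec(\ell^2/\eta).$$
In both cases $\kappa v=\omega S(\kappa v)$, by (4). So $u-\kappa v$ satisfies the same equation.

*The average.* Let $F(\zeta)=N^{-1}\operatorname{Tr}DG(\zeta)$. By cyclicity of the trace and the resolvent identity,
$$\langle u\rangle=\frac{F(z)-F(w)}{z-w},$$
read as $F'(z)$ if $w=z$. By (5), $F=\langle d\mu\rangle+O_\prec(\ell^2)$ within distance $\eta/2$ of $\Gamma$.

If $w\in\Gamma$, then $\langle u\rangle$ is an average of $F'$ over a part of $\Gamma$, where $F'\prec\ell^2/\eta$ by Cauchy's formula. If $w\in\bar\Gamma$, then $F(z)-F(w)=2i\langle dv\rangle+O_\prec(\ell^2)$ and $|z-w|\ge2\eta$. In both cases $\langle u-\kappa v\rangle\prec\ell^2/\eta$.

Now apply Lemma 2 to each realization of $u-\kappa v$, with $R$ the largest modulus of these $N+1$ errors. ∎

**Corollary 4.** For $z,w\in\Gamma$,
$$\sum_as_{ka}G_{ka}(z)G_{ak}(z)\prec\ell^2\Psi^2,\qquad \mathbb E_k[Z_k(z)Z_k(w)]\prec\ell^2\Psi^2,\tag{13}$$
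$$\mathbb E_k[Z_k(z)Z_k(\bar w)]=\frac{4i\,(Sv)_k^2}{\beta N\langle v\rangle(z-\bar w)}+O_\prec(\ell^2\Psi^2).\tag{14}$$

*Proof.* Take $d_a=Ns_{ka}$ in Lemma 3, so that $\langle dv\rangle=(Sv)_k$. The case $w=z$ gives the first bound.

Now allow $w\in\Gamma\cup\bar\Gamma$, and put $A=G^{(k)}(z)$, $B=G^{(k)}(w)$. By independence of the entries of $h$,
$$\mathbb E_k[Z_k(z)Z_k(w)]=s_{kk}+\sum_a\operatorname{Var}(|h_{ak}|^2)A_{aa}B_{aa}+\frac2\beta\sum_{a\ne b}s_{ka}s_{kb}A_{ab}B_{ba}.$$
Here we used that $B$ is symmetric if $\beta=1$, and that $\mathbb Eh_{ak}^2=0$ for $a\ne k$ if $\beta=2$. The first two terms are $O_\prec(1/N)$, and so is the omitted diagonal of the last sum. With $T^{(k)}$ and $\kappa$ as in Lemma 3, the right side is therefore
$$\frac2{\beta N}\sum_as_{ka}T^{(k)}_{aa}+O_\prec(1/N)=\frac{2\kappa\,(Sv)_k}{\beta N}+O_\prec(\ell^2\Psi^2),$$
by (12), Lemma 3 and $1/N=\eta\Psi^2$. ∎

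## 4. Proof of the theorem

Let
$$Y(z)=\sum_k\Delta_k(z),\qquad U(y)=\frac1\pi\int f(x)\operatorname{Im}Y(x+iy)\,dx .$$
Then $U(0+)=\operatorname{Tr}f(H)-N\int f\rho$. We shall use that $\|f^{(j)}\|_{L^1}\le C\eta_0^{1-j}$ for $j=0,1,2$.

### Step 1. Smoothing

We show that $X:=U(\eta)$ satisfies
$$X-U(0+)\prec\ell.\tag{15}$$

First, $\operatorname{Im}Y(x+iy)\prec1/y$ for $x\in J$ and all $0<y\le\eta_0$. To see this, fix a small $\gamma>0$ and put $y_0=N^{\gamma-1}$. For $y\ge y_0$, use (5). For $y<y_0$, the function $y\operatorname{Im}\operatorname{Tr}G(x+iy)$ is positive and increasing in $y$, so
$$y\,|\operatorname{Im}Y(x+iy)|\le y_0\operatorname{Im}\operatorname{Tr}G(x+iy_0)+CNy_0\prec N^\gamma .$$
Since $\gamma$ is arbitrary, the claim follows.

The Cauchy–Riemann equations and integration by parts give
$$U'(y)=-\frac1\pi\int f'(x)\operatorname{Re}Y(x+iy)\,dx,\qquad U''(y)=-\frac1\pi\int f''(x)\operatorname{Im}Y(x+iy)\,dx .$$
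Thus $U'(\eta_0)\prec1/\eta_0$ by (5), and $U''(y)\prec1/(\eta_0y)$ for $0<y\le\eta_0$. Hence $U'(y)\prec\eta_0^{-1}(1+\log(\eta_0/y))$. Integrating over $0<y<\eta$ proves (15).

### Step 2. The trace as a sum over rows

Let $z\in\Gamma$ and $W_k=1/m_k-1/G_{kk}$. By (1), (8) and (13),
$$W_k=Z_k+(S\Delta)_k-\frac1{G_{kk}}\sum_as_{ka}G_{ak}G_{ka}=Z_k+(S\Delta)_k+O_\prec(\ell^2\Psi^2).$$
By (5), $(S\Delta)_k\prec\Psi^2$, so $W_k=Z_k+O_\prec(\Psi^2)$. The exact identities $\Delta_k/m_k=G_{kk}W_k$ and $\Delta_k/m_k^2=W_k+G_{kk}W_k^2$ now give
$$\Delta_k/m_k=m_kZ_k+O_\prec(\Psi^2)\tag{16}$$
and
$$\Delta_k/m_k^2-(S\Delta)_k=Z_k+m_kZ_k^2+O_\prec(\ell^2\Psi^2).$$
Multiply the last equation by $m_k'$, sum over $k$, and use (2) with $\xi=\Delta$. This gives
$$Y=\sum_km_k'\,(Z_k+m_kZ_k^2)+O_\prec(\ell^2/\eta)\qquad\text{on }\Gamma.\tag{17}$$

### Step 3. The dependence of $X$ on one row

Cramer's rule gives $G_{kk}=\det(H^{(k)}-z)/\det(H-z)$. Hence $\operatorname{Tr}G-\operatorname{Tr}G^{(k)}=\partial_z\log G_{kk}$, where we take $\arg G_{kk}\in(0,\pi)$. Integrating by parts,
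$$X=\frac1\pi\int f(y)\operatorname{Im}\big(\operatorname{Tr}G^{(k)}-N\langle m\rangle\big)(y+i\eta)\,dy-\frac1\pi\int f'(y)\arg G_{kk}(y+i\eta)\,dy .$$
Next,
$$\arg G_{kk}=\arg m_k+\operatorname{Im}(\Delta_k/m_k)+O(|\Delta_k|^2).$$
This is Taylor's formula if $|\Delta_k|\le\frac12\operatorname{Im}m_k$. Otherwise it holds because both arguments are bounded. By (16),
$$X=X_k+L_k+O_\prec(\Psi^2),\qquad L_k=-\frac1\pi\int f'(y)\operatorname{Im}(m_kZ_k)(y+i\eta)\,dy\prec\Psi,$$
where $X_k$ is real and depends only on $H^{(k)}$. From now on $t$ ranges over a fixed interval $[-t_0,t_0]$, and all bounds are uniform in $t$. We obtain
$$e^{itX}=e^{itX_k}(1+itL_k)+O_\prec(\Psi^2).\tag{18}$$

### Step 4. The characteristic function

Let $\phi(t)=\mathbb Ee^{itX}$. For $z=x+i\eta\in\Gamma$, put
$$Q(x)=\int\frac{f'(y)\,dy}{x-y+2i\eta}=O(1/\eta).$$
In the integral defining $L_k$, write $w=y+i\eta$ and
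$$2i\operatorname{Im}(m_kZ_k)(w)=m_k(w)Z_k(w)-\overline{m_k(w)}\,Z_k(\bar w).$$
Then (13), (14) and $m_k(w)=\mu_k+O(\eta_0)$ give
$$\mathbb E_k[L_kZ_k(z)]=\frac{2\bar\mu_k(Sv)_k^2}{\beta\pi N\langle v\rangle}\,Q(x)+O_\prec(\ell^2\Psi^2).$$
The main term is deterministic and $O(\Psi^2)$.

Multiply (18) by $(Z_k+m_kZ_k^2)(z)$ and apply $\mathbb E_k$, then $\mathbb E$. We have $\mathbb E_kZ_k=0$, and $\mathbb E_kZ_k^2\prec\ell^2\Psi^2$ by (13). Apart from the term containing $L_kZ_k$, all other terms are $O_\prec(\Psi^3)$. Since $\mathbb Ee^{itX_k}=\phi(t)+O_\prec(\Psi)$, we get
$$\mathbb E\big[e^{itX}(Z_k+m_kZ_k^2)(z)\big]=it\phi(t)\,\frac{2\bar\mu_k(Sv)_k^2}{\beta\pi N\langle v\rangle}\,Q(x)+O_\prec(\ell^2\Psi^2).$$
Insert this in (17). By (7), the dependence on $S$ cancels:
$$\mathbb E\big[e^{itX}Y(z)\big]=-\frac{t\phi(t)}{\beta\pi}\,Q(x)+O_\prec(\ell^2/\eta).$$
Replacing $t$ by $-t$ and conjugating gives the same formula with $\overline Y$ and $-\overline Q$ in place of $Y$ and $Q$. Taking half the difference,
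$$i\,\mathbb E\big[e^{itX}\operatorname{Im}Y(z)\big]=-\frac{t\phi(t)}{\beta\pi}\operatorname{Re}Q(x)+O_\prec(\ell^2/\eta).$$
Integrate against $f(x)/\pi$. Since $\eta_0\ell^2/\eta=\ell$,
$$\phi'(t)=-\sigma_N^2\,t\,\phi(t)+O_\prec(\ell),\qquad \sigma_N^2=\frac1{\beta\pi^2}\operatorname{Re}\iint\frac{f(x)f'(y)}{x-y+2i\eta}\,dx\,dy .\tag{19}$$

### Step 5. Conclusion

Integrate by parts in $y$, use $\int_{\mathbb R}(x+2i\eta)^{-2}dx=0$, and rescale:
$$\sigma_N^2=-\frac1{\beta\pi^2}\operatorname{Re}\iint\frac{f(x)f(y)}{(x-y+2i\eta)^2}\,dx\,dy=\frac1{2\beta\pi^2}\operatorname{Re}\iint\frac{(g(x)-g(y))^2}{(x-y+2i\ell)^2}\,dx\,dy .$$
By dominated convergence, $\sigma_N^2\to\sigma^2$.

By (19), the derivative of $e^{\sigma_N^2t^2/2}\phi(t)$ tends to zero locally uniformly. Since $\phi(0)=1$, we get $\phi(t)\to e^{-\sigma^2t^2/2}$, so $X\xrightarrow{d}\mathcal N(0,\sigma^2)$. At $t=0$, (19) gives $\mathbb EX\to0$.

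By (15), both conclusions also hold for $U(0+)=\operatorname{Tr}f(H)-N\int f\rho$. Finally,
$$\operatorname{Tr}f(H)-\mathbb E\operatorname{Tr}f(H)=U(0+)-\mathbb EU(0+),$$
which proves the theorem. ∎
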